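\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\mex}{\mathrm{mex}}
\newcommand{\M}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the multigraph Erd\H{o}s-Stone-Simonovits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $r$ graphs on a common vertex set, one in each of $r$ colors. How dense can all of them be if together they avoid a given edge-colored graph $G$? Lamaison, M\"uyesser and Tait bounded this threshold, $\mex(r,G)$, in terms of the chromatic number $\chi(G)$ and the reduced maximum matching number $\M(G)$, using the regularity lemma and a stability theorem of F\"uredi.
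\par We give a short, self-contained proof that uses neither. Once the colors are weighted suitably, Tur\'an's original induction and a single vertex exchange suffice. For $r\geq 2$ and $\chi(G)=k+1$ we obtain
$$\mex(r,G)\leq 1-\frac{1}{rk}-\frac{\M(G)}{4rk^2},$$
which improves their constant from $1/9$ to $1/4$. We also show that the last term has the right order of magnitude for every $r\geq 2$ and every possible value of $\M(G)$.
\end{abstract}

\section{Introduction}
Fix an integer $r\geq 2$. Given graphs $G_1,\ldots,G_r$ on one vertex set, write $\bigsqcup G_i$ for the multigraph that has an edge of color $c$ for each edge of $G_c$. Copies of edge-colored graphs are always required to preserve the color of every edge.

\begin{definition}
For an $r$-edge-colored (multi)graph $G$ with at least one edge, $\mex(r,n,G)$ is the largest value of $\min_c e(G_c)$ over all $G$-free multigraphs $\bigsqcup G_i$ on $n$ vertices. Put $\mex(r,G)=\lim_{n\to\infty}\mex(r,n,G)/\binom n2$.
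\end{definition}

Our upper bounds hold for the limit superior and our lower bounds for the limit inferior, so the existence of the limit plays no role.

The problem goes back to Diwan and Mubayi \cite{DM}, who studied red-blue cliques and asked what the Erd\H{o}s-Stone-Simonovits theorem should become in this setting. Applying the uncolored theorem to $\bigcap G_i$ gives $\mex(r,G)\leq 1-\frac{1}{r(\chi(G)-1)}$. Lamaison, M\"uyesser and Tait \cite{LMT} showed that this estimate can be attained, and that it improves as the following parameter grows.

\begin{definition}[Reduced maximum matching]
In a proper vertex-coloring of $G$, call a pair of classes \emph{monochromatic} if all edges between them have the same color. Then $\M(G)$ is the largest number of disjoint monochromatic pairs in a proper vertex-coloring with $\chi(G)$ classes.
\end{definition}

Equivalently, $\M(G)$ is the largest size of a matching of multiplicity-one edges in a \emph{reduced graph} on $\chi(G)$ vertices, obtained by contracting the classes and merging parallel edges of equal color. The main result of \cite{LMT} is as follows.

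\begin{theorem}[Lamaison, M\"uyesser and Tait]\label{thm:LMT}
Every $r$-edge-colored graph $G$ satisfies
$$\mex(r,G)\leq 1-\frac{1}{r(\chi(G)-1)}-\frac{\M(G)}{9r\chi(G)^2}.$$
In the range $\M(G)\leq\chi(G)/10$, there are graphs for which the last term is best possible up to an absolute constant factor.
\end{theorem}

Their proof of the upper bound passes to a reduced graph by means of the multicolor regularity lemma and an embedding lemma. It then applies F\"uredi's stability theorem \cite{Furedi} to $\bigcap G_i$, distributes colors at random among the resulting parts, takes a maximum cut inside each chosen part, and ends with Tur\'an's theorem. Their examples are given for even $r$. We know of no other proof.

Here we prove the following stronger statement from first principles.

\begin{theorem}\label{thm:main}
Let $r\geq2$, $k\geq1$ and $0\leq m\leq (k+1)/2$ be integers.
\begin{enumerate}[(a)]
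\item Every $r$-edge-colored graph $G$ with $\chi(G)=k+1$ and $\M(G)=m$ satisfies
$$\mex(r,G)\leq 1-\frac{1}{rk-(r-1)\lceil m/2\rceil}\leq 1-\frac1{rk}-\frac{m}{4rk^2}.$$
\item Unless $k=m=1$, some such graph $G$ satisfies
$$\mex(r,G)\geq 1-\frac{1}{r(k-m)}=1-\frac1{rk}-\frac{m}{rk(k-m)}.$$
\end{enumerate}
\end{theorem}

Part (a) implies the inequality in Theorem \ref{thm:LMT}, and part (b) implies its sharpness. Indeed, if $1\leq m\leq\chi(G)/10$, then $k\geq0.9\chi(G)$ and $k-m\geq0.8\chi(G)$, so the last term in (b) is at most $2m/(r\chi(G)^2)$. In this range the last terms in (a) and (b) differ by a factor of at most $9/2$. Throughout the range of (b) we have $k-m\geq k/3$, so they never differ by a factor of more than $12$.

The new ingredient is Lemma \ref{lem:key}, which replaces the whole stability argument. We charge a pair of vertices $k$ for lacking the color that is most frequent on the matching, and $k-\lceil m/2\rceil$ for each other color that it lacks. With these weights, a largest clique of $\bigcap G_i$ extends to a set that can be deleted as in Tur\'an's inductive proof \cite{Turan}.

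The surrounding techniques are known. Weighted colors are the subject of Marchant and Thomason \cite{MT}. Tur\'an's induction is applied to two-colored graphs by Bai and Lu \cite{BL}, and to colored triangles in \cite{LMT}. Trading one vertex of a largest clique for two is a familiar device. We pass from the reduced graph to $G$ by the supersaturation method of Erd\H{o}s and Simonovits \cite{ES}, of which colored versions appear in \cite{BL,IKLS}, and by the folklore Cauchy--Schwarz argument for cloning a vertex. The construction is adapted from \cite{LMT}.

Section \ref{sec:construction} proves part (b), and Sections \ref{sec:reduction} and \ref{sec:upper} prove part (a). Section \ref{sec:discussion} comments on the choice of weights.

\section{Construction}\label{sec:construction}
Put $q=k-m$, which is positive under the hypotheses of Theorem \ref{thm:main}(b), and identify the colors with $\mathbb Z_r$. We make two changes to the construction of \cite{LMT}. Addition in $\mathbb Z_r$ takes the place of a $1$-factorization of $K_r$, so that $r$ may be odd. We also attach $m$ extra vertices instead of $2m$, so that $\M(G)$ is exactly $m$.

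\subsection{The graph $G$}
Let $H$ be the complete $(q+1)$-partite graph with parts of size $rqt$. For large $t$, its edges can be colored so that
\begin{equation}\label{eq:mixed}
\text{every color occurs between any two $t$-sets taken from different parts.}
\end{equation}
Indeed, a uniformly random coloring violates \eqref{eq:mixed} with probability at most $r\,4^{(q+1)rqt}(1-1/r)^{t^2}$, which tends to $0$.

Form $G$ by adding $m$ new vertices to $H$ and joining each of them to all other vertices in one fixed color. Then $G$ is complete $(k+1)$-partite, so $\chi(G)=k+1$ and the classes of an optimal vertex-coloring are forced. By \eqref{eq:mixed}, a pair of classes is monochromatic exactly when one of them is a new vertex. Since $m\leq q+1$, the new vertices can be paired with distinct parts of $H$. Hence $\M(G)=m$.

\subsection{The graphs $G_1,\ldots,G_r$}
Split $n$ vertices as evenly as possible into $rq$ cells $V_{a,b}$, where $a\in[q]$ and $b\in\mathbb Z_r$. Join distinct vertices $x\in V_{a,b}$ and $y\in V_{a',b'}$ in $G_c$ unless $a=a'$ and $b+b'=c$. In each color, every vertex misses only one cell, so each $G_c$ has density $1-\frac1{rq}-o(1)$.

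Suppose that $\bigsqcup G_i$ contains $H$. Each of the $q+1$ parts of $H$ has $t$ vertices in a single cell. Two of these $q+1$ cells have the same first index, say $V_{a,b}$ and $V_{a,b'}$, where possibly $b=b'$. No edge of color $b+b'$ joins the two corresponding $t$-sets, contrary to \eqref{eq:mixed}. So $\bigsqcup G_i$ is $G$-free, and Theorem \ref{thm:main}(b) follows. \qed

\section{Reduction to a weighted inequality}\label{sec:reduction}
Let $\lambda_1,\ldots,\lambda_r\geq0$ be weights with sum $\Lambda>0$. Given $\bigsqcup G_i$ on a vertex set $V$, define
$$w(x,y)=\sum_{c\,:\,xy\notin E(G_c)}\lambda_c\qquad\text{and}\qquad w(A,B)=\sum_{x\in A}\sum_{y\in B}w(x,y)$$
for $x,y\in V$ and $A,B\subseteq V$. We allow $x=y$. There are no loops, so $w(x,x)=\Lambda$. Call the weights \emph{admissible} for an edge-colored multigraph $P$ if
$$w(V,V)\geq|V|^2\qquad\text{whenever $\textstyle\bigsqcup G_i$ is $P$-free.}$$
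A \emph{homomorphism} is a map of vertices that sends each edge to an edge of the same color.

\begin{proposition}\label{prop:reduction}
If $G$ has a homomorphism to $P$, and $P$ has admissible weights with sum $\Lambda$, then $\mex(r,G)\leq1-1/\Lambda$.
\end{proposition}

\begin{proof}
Let $p=v(P)$, and fix $0<\ep<1/2$ and an integer $N\geq\max(p,\Lambda/\ep)$. Suppose that $|V|=n$ is large and that each $G_c$ has density at least $1-(1-2\ep)/\Lambda$. It suffices to find a copy of $G$. For an edge-colored multigraph $F$, let $t(F)$ be the probability that a uniformly random map $V(F)\to V$ is a homomorphism to $\bigsqcup G_i$.

A uniformly random $N$-set $U\subseteq V$ satisfies
$$\mathbb E\,w(U,U)\leq N\Lambda+N(N-1)(1-2\ep)\leq(1-\ep)N^2.$$
By Markov's inequality, with probability at least $\ep$ we have $w(U,U)<N^2$, and then $U$ spans a copy of $P$. A given copy lies in $U$ with probability at most $(N/n)^p$. So there are at least $\ep(n/N)^p$ copies, and $t(P)\geq\ep N^{-p}$.

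Next, let $F'$ arise from $F$ by \emph{cloning} a vertex $v$, that is, by adding a new vertex with the same neighbors as $v$ in every color. Let $Z$ be the conditional probability that a random map is a homomorphism of $F$, given the images of all vertices other than $v$. Then
$$t(F')=\mathbb E Z^2\geq(\mathbb EZ)^2=t(F)^2.$$
At most $v(G)$ clonings turn $P$ into a multigraph containing $G$, so $t(G)\geq(\ep N^{-p})^{2^{v(G)}}$. This bound is independent of $n$, while a random map $V(G)\to V$ fails to be injective with probability at most $v(G)^2/n$. For large $n$, some homomorphism is therefore a copy of $G$.
\end{proof}

\section{The upper bound}\label{sec:upper}
Let $\chi(G)=k+1$ and $\M(G)=m$. Take a proper vertex-coloring with $k+1$ classes that has disjoint monochromatic pairs $e_1,\ldots,e_m$, of colors $c_1,\ldots,c_m$. Let $P$ be the multigraph whose vertices are the classes, in which $e_j$ carries only the color $c_j$ and every other pair carries all $r$ colors. Then $G$ has a homomorphism to $P$.

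Rename the colors so that color $1$ is a most frequent one among $c_1,\ldots,c_m$, and set $\ell=\lceil m/2\rceil$. Any other color occurs at most $m/2$ times, so
\begin{equation}\label{eq:choice}
\text{for each color $c\neq1$, at least $\ell$ indices $j$ satisfy $c_j\neq c$.}
\end{equation}

\begin{lemma}\label{lem:key}
The weights $\lambda_1=k$ and $\lambda_2=\cdots=\lambda_r=k-\ell$ are admissible for $P$.
\end{lemma}

\begin{proof}
Let $\bigsqcup G_i$ be $P$-free, with vertex set $V\neq\emptyset$. If $k=m=1$, then $G_1$ has no edges, so $w(x,y)\geq1$ for all $x,y$ and we are done. Otherwise $m<k$, and hence $2\ell\leq m+1\leq k$.

Call a pair of distinct vertices \emph{full} if it carries every color, and \emph{light} if it lacks exactly one color and that color is not $1$. Full pairs have weight $0$, and light pairs have weight $k-\ell$. Since $2(k-\ell)\geq k$, we have $w(x,y)\geq k$ in all other cases, including $x=y$.

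\begin{claim}\label{claim}
Some nonempty set $K\subseteq V$ satisfies $w(x,K)\geq|K|$ for every $x\in V$.
\end{claim}

The claim gives the lemma by induction on $|V|$, the empty set being trivial. Indeed, with $W=V\setminus K$,
$$w(V,V)=w(W,W)+w(W,K)+w(V,K)\geq|W|^2+|W||K|+|V||K|=|V|^2.$$

To prove the claim, let $I$ be a largest set in which all pairs are full. Every $x\in V$ has $w(x,u)\geq k-\ell$ for some $u\in I$: take $u=x$ if $x\in I$, and use the maximality of $I$ otherwise. If $|I|\leq k-\ell$, we may thus take $K=I$.

So assume that $|I|\geq k+1-\ell$. Call a set \emph{good} if its non-full pairs are light and pairwise disjoint, and let $K$ be a maximal good set containing $I$. We show that $|K|\leq k\leq w(x,K)$ for all $x\in V$.

Suppose that $|K|\geq k+1$. Choose a $(k+1)$-set $S\subseteq K$ with at most $\ell$ vertices outside $I$. The light pairs of $S$ are disjoint and each uses one of these vertices, so there are at most $\ell$ of them. By \eqref{eq:choice}, we can greedily assign distinct pairs $e_j$ to them so that each light pair carries the color $c_j$ of its $e_j$. All other pairs of $S$ are full. Hence any bijection $V(P)\to S$ that sends each assigned $e_j$ to its light pair gives a copy of $P$, a contradiction.

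Suppose that $w(x,K)<k$ for some $x\in V$. Then $x\notin K$, and $x$ forms a full pair with every vertex of $K$ except one vertex $u\in I$, for which $xu$ is light. Since $K\cup\{x\}$ is not good, $u$ already lies in a light pair $uy$ with $y\in K$. Now $y\notin I$, and $uy$ is the only non-full pair of $K$ that contains $y$. So all pairs in $(I\setminus\{u\})\cup\{x,y\}$ are full. This set is larger than $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The weights in Lemma \ref{lem:key} have sum $\Lambda=rk-(r-1)\ell$, so Proposition \ref{prop:reduction} gives the first inequality. The second follows from $\Lambda\leq rk$, $r-1\geq r/2$ and $\ell\geq m/2$:
\[
\frac1\Lambda-\frac1{rk}=\frac{(r-1)\ell}{rk\Lambda}\geq\frac{(r-1)\ell}{r^2k^2}\geq\frac{m}{4rk^2}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}
Apart from the trivial case $k=m=1$, the proof of Lemma \ref{lem:key} uses only two facts about $\ell$: property \eqref{eq:choice} and the inequality $2\ell\leq k$. If $c_1=\cdots=c_m$ and $m\leq k/2$, we may therefore take $\ell=m$. In particular, for $m\leq k/2$ the graph of Section \ref{sec:construction} satisfies
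$$1-\frac1{rk-rm}\leq\mex(r,G)\leq1-\frac1{rk-(r-1)m}.$$

For such a matching, the weights $k,k-m,\ldots,k-m$ cannot be lowered. To see this, note that $P$ contains a $K_{k+1}$ in color $1$ and a $K_{k+1-m}$ in each other color. Let $G_c$ be a Tur\'an graph with $s$ parts, where $s=k$ if $c=1$ and $s=k-m$ otherwise, and let the remaining graphs be complete. The union is $P$-free and has $w(V,V)=\lambda_cn^2/s+O(n)$, so admissibility forces $\lambda_c\geq s$.

Thus no choice of weights in Proposition \ref{prop:reduction}, applied to this $P$, closes the remaining gap. We leave open whether every $G$ with $\chi(G)=k+1$ and $\M(G)=m$ satisfies $\mex(r,G)\leq1-\frac1{r(k-m)}$ when $m$ is at most a small constant multiple of $k$. By Theorem \ref{thm:main}(b), that bound would be exact.

\end{document}
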